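\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bfa}{\bm{a}}
\newcommand{\bfc}{\bm{c}}
\newcommand{\bff}{\bm{f}}
\newcommand{\bfg}{\bm{g}}
\newcommand{\bfh}{\bm{h}}
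\newcommand{\bfe}{\bm{\epsilon}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title[A Short Proof of the Direct Sum Result]{A Short Proof of the Direct Sum Result for Multiple Eisenstein Series in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang, Chen, Huang and Tsui proved that the multiple Eisenstein series of rank $r$ over $\FF_q[\theta]$ span an algebra which is graded by weight and defined over $\FF_q(\theta)$. We give a short proof for all $r\geq2$ at once, with coefficients in $\CC_\infty$; the case $r=1$ is Chang's theorem on Thakur's multiple zeta values. The proof combines one expansion in terms of the Carlitz exponential with the limit argument of Bachmann and Kanno. It uses no induction on the rank, no Drinfeld modular forms and no transcendence theory.
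\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Classical background}
By an index we mean a finite, possibly empty, sequence $\fs=(s_1,\ldots,s_m)$ of positive integers. Its weight is $\wt(\fs)=s_1+\cdots+s_m$.

It is conjectured that every $\QQ$-linear relation among real multiple zeta values splits into relations of a single weight. These numbers are sums over decreasing chains of positive integers. Summing instead over chains in the lattice $\ZZ\tau+\ZZ$ gives the multiple Eisenstein series (MES) of Gangl--Kaneko--Zagier \cite{GKZ06} and Bachmann \cite{Bac12}. For these functions, with all $s_i\geq 2$, the corresponding statement is a theorem of Bachmann and Kanno \cite[Main Theorem~B]{BK26}: every complex linear relation is a combination of rational relations, each of a single weight.

\subsection{The function field setting}
Let $\FF_q$ be a finite field of characteristic $p$, and put $A=\FF_q[\theta]$, $K=\FF_q(\theta)$ and $K_\infty=\FF_q(\!(1/\theta)\!)$. We write $\CC_\infty$ for a completed algebraic closure of $K_\infty$, with $|\theta|=q$, and $\ov K$ for the field of its elements algebraic over $K$. For vectors of any length we use the notation $\ang{\bm x,\bm y}=\sum_i x_iy_i$ and $|\bm x|=\max_i|x_i|$. The Drinfeld symmetric space $\Omega^r$ consists of the points $\bfz=(z_1,\ldots,z_{r-1},1)\in\CC_\infty^r$ whose $r$ entries are linearly independent over $K_\infty$.

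If $f_\ell$ is the first nonzero entry of a nonzero vector $\bff\in A^r$, we call
\[
\lev(\bff)=(-\ell,\deg f_\ell)
\]
the \emph{level} of $\bff$, and we write $\bff\succ0$ when $f_\ell$ is monic. Levels are ordered lexicographically. The notation $\bff\succ\bfg$ means that $\bff,\bfg\succ0$ and $\lev(\bff)>\lev(\bfg)$.

\begin{df}[\cite{Che17,CCHT25}]
The MES of rank $r\geq1$ and index $\fs=(s_1,\ldots,s_m)$ is the function
\[
E_r(\fs;\bfz)=\sum_{\substack{\bff_1,\ldots,\bff_m\in A^r\\ \bff_1\succ\cdots\succ\bff_m\succ0}}\ \prod_{i=1}^m\ang{\bff_i,\bfz}^{-s_i}
\qquad(\bfz\in\Omega^r).
\]
Here and below, a sum of this kind equals $1$ for the empty index.
\end{df}

For a field $K\subseteq L\subseteq\CC_\infty$, let $\Zcal^{(r)}_{L,w}$ be the $L$-span of the MES of rank $r$ and weight $w$, and let $\Zcal^{(r)}_L=\sum_{w\geq0}\Zcal^{(r)}_{L,w}$. This is an $L$-algebra, because
\begin{equation}\label{eq.product}
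\Zcal^{(r)}_{L,w_1}\cdot\Zcal^{(r)}_{L,w_2}\subseteq\Zcal^{(r)}_{L,w_1+w_2}
\end{equation}
by \cite[Theorem~1.6]{CCHT25}. This inclusion plays no part in our study of linear relations. For completeness, Appendix~\ref{appendix} contains a proof of it.

The space $\Omega^1$ is a point, and $E_1(\fs)$ is Thakur's multiple zeta value $\zeta_A(\fs)$ \cite{Tha04}. For these values Chang proved the following transcendence result.

\begin{thm}[{\cite[Theorem~2.2.1]{Cha14}}]\label{thm.Chang}
The sum $\sum_{w\geq0}\Zcal^{(1)}_{\ov K,w}$ is direct, and multiplication induces an isomorphism $\Zcal^{(1)}_K\otimes_K\ov K\to\Zcal^{(1)}_{\ov K}$.
\end{thm}

\subsection{Main result and idea of proof}
Our aim is a short proof of the following theorem of C.-Y.~Chang, S.-Y.~Chen, F.-J.~Huang and H.-C.~Tsui. The case $L=\ov K$ is their main result \cite[Theorem~1.5]{CCHT26}, and the case $L=\CC_\infty$ is its strengthening \cite[Theorem~A.1]{CCHT26}.

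\begin{thm}\label{thm.main}
Let $r\geq1$, and let $K\subseteq L\subseteq\CC_\infty$ be a field, with $L=\ov K$ if $r=1$.
\begin{enumerate}
\item The algebra $\Zcal^{(r)}_L$ is graded by weight: $\Zcal^{(r)}_L=\bigoplus_{w\geq0}\Zcal^{(r)}_{L,w}$.
\item Multiplication induces an isomorphism of $L$-algebras $\Zcal^{(r)}_K\otimes_KL\to\Zcal^{(r)}_L$.
\end{enumerate}
\end{thm}

For $r=1$ this is Theorem~\ref{thm.Chang} itself. As in \cite{CCHT26}, we quote that case and do not reprove it. We make no use of it for $r\geq2$.

The proof in \cite{CCHT26} passes from rank $r$ to rank $r+1$. It shows that each $t$-expansion coefficient of an MES of rank $r+1$ is a combination of MES of rank $r$ divided by a power of the discriminant form, and it keeps track of the weights. This requires the expansion theory and the generators of the ring of Drinfeld modular forms in arbitrary rank \cite{BBP24}, as well as \eqref{eq.product}. The appendix of \cite{CCHT26} obtains (i) for $r\geq2$, and (ii) for $r=2$, by the method of \cite{BK26}. For (ii) in higher rank it returns to the same induction.

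We avoid the induction by summing only over the \emph{last} coordinate of the lattice. Whatever the rank, the only Drinfeld module that then appears is the Carlitz module, which is defined over $K$. Let $H_r(\fs;\bfz)$ be the part of $E_r(\fs;\bfz)$ in which no $\bff_i$ lies on the last coordinate axis, normalized by a power of the Carlitz period. We prove three facts.
\begin{enumerate}[label=(\alph*)]
\item Up to normalization, $E_r(\fs)$ equals $H_r(\fs)$ plus a $\CC_\infty$-linear combination of series $H_r$ of smaller weight (Lemma~\ref{lem.H}).
\item The linear relations among the $H_r(\fs)$ are defined over $K$ (Proposition~\ref{prop.rational}).
\item Along a suitable sequence of points, $H_r(\fs)$ grows at a rate governed by $\wt(\fs)$, with leading coefficient $E_r(\fs;\bfz)$ (Proposition~\ref{prop.limit}).
\end{enumerate}
Applying (a), (b) and (c) in turn to a relation among MES produces relations over $K$ in its top weight. This gives (i) and (ii) together.

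\begin{rmk}
The change of lattice basis behind (c) is due to Bachmann and Kanno \cite[\S3]{BK26}, and was carried over to $A^r$ in \cite[Appendix~A]{CCHT26}. Both papers apply it to the MES, whereas we apply it to $H_r$. The idea of comparing MES with series that have rational coefficients is also taken from \cite[\S4]{BK26}, which builds on \cite{BT18,HST26}. For $r=2$, the $H_r(\fs)$ are the normalized multiple Goss sums, (a) is \cite[Proposition~2.3]{CCHT25}, and (b) is in \cite[Appendix~A]{CCHT26}. What is new is the choice of $H_r$ for $r\geq3$, the direct proof of (b) in every rank, and the resulting one-step deduction of the theorem. All of (a), (b) and (c) are proved below.
\end{rmk}

\section{Preliminaries}\label{sec.prelim}

This section lists the standard facts that we use and introduces the series $H_r$. In \S\ref{sec.prelim} and \S\ref{sec.proof} we fix $r\geq2$ and put $n=r-1$.

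\subsection{The Drinfeld symmetric space}
We regard $\Omega^r$ as an open subset of $\CC_\infty^n$. It is a rigid analytic space with an admissible covering by affinoids, on each of which there is a constant $\kappa>0$ such that $|\ang{\bff,\bfz}|\geq\kappa|\bff|$ for all $\bff\in A^r$ (see \cite[\S6]{Dri74} and \cite[Proposition~3.4]{BBP24}). On such an affinoid, for nonzero $\bff_1,\ldots,\bff_m\in A^r$ we have
\begin{equation}\label{eq.bound}
\Bigl|\prod_{i=1}^m\ang{\bff_i,\bfz}^{-s_i}\Bigr|\leq\frac{\kappa^{-\wt(\fs)}}{\max_i|\bff_i|}.
\end{equation}
So the sum of these products over any set of $m$-tuples of nonzero vectors converges, may be rearranged freely, and is rigid analytic on $\Omega^r$.

The space $\Omega^r$ is smooth and connected (see \cite[\S2]{Koh11}). It therefore satisfies the \emph{identity theorem} \cite[Lemma~2.1.4]{Con99}: a rigid analytic function on $\Omega^r$ that vanishes on a nonempty open subset is zero.

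\subsection{The Carlitz module and Goss polynomials}
The Carlitz module is the $\FF_q$-algebra homomorphism $a\mapsto C_a$ from $A$ to the $\FF_q$-linear polynomials over $K$, under composition, given by $C_\theta(X)=\theta X+X^q$. Let $\exp_C$ be its exponential and $\tpi$ a fundamental period, and put $e(x)=\exp_C(\tpi x)$. The function $e\colon\CC_\infty\to\CC_\infty$ is entire, $\FF_q$-linear and surjective, its kernel is $A$, and $e(ax)=C_a(e(x))$ for $a\in A$ \cite[Chapter~3]{Gos96}. For each $k\geq1$, the Goss polynomial $G_k$ of the lattice $\tpi A$ satisfies
\begin{equation}\label{eq.Goss}
G_k(X)\in XK[X],\qquad
\tpi^{-k}\sum_{b\in A}(x+b)^{-k}=G_k\bigl(1/e(x)\bigr)\quad(x\in\CC_\infty\setminus A);
\end{equation}
see \cite{Gos80} and \cite[\S3]{Gek88}.

For $\bff\in A^r$, let $\ov{\bff}\in A^n$ be the vector formed by its first $n$ entries. For $\bfa\in A^n$, variables $\bfX=(X_1,\ldots,X_n)$, and any $\bfz=(z_1,\ldots,z_n,1)\in\CC_\infty^r$, put
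\[
C_{\bfa}(\bfX)=C_{a_1}(X_1)+\cdots+C_{a_n}(X_n),\qquad
e(\bfz)=\bigl(e(z_1),\ldots,e(z_n)\bigr).
\]
The properties of $e$ give
\begin{equation}\label{eq.e}
e\bigl(\ang{\bff,\bfz}\bigr)=C_{\ov{\bff}}\bigl(e(\bfz)\bigr)\qquad(\bff\in A^r).
\end{equation}

\subsection{Summation over the last coordinate}

\begin{df}
For an index $\fs=(s_1,\ldots,s_m)$, we use the order $\succ$ on $A^n$ to define
\[
H_r(\fs;\bfz)=\tpi^{-\wt(\fs)}
\sum_{\substack{\bff_1,\ldots,\bff_m\in A^r\\ \ov{\bff}_1\succ\cdots\succ\ov{\bff}_m\succ0}}\ \prod_{i=1}^m\ang{\bff_i,\bfz}^{-s_i}
\qquad(\bfz\in\Omega^r).
\]
\end{df}

\begin{lem}\label{lem.H}
For every index $\fs=(s_1,\ldots,s_m)$ and every $\bfz\in\Omega^r$,
\begin{align}
E_r(\fs;\bfz)&=\sum_{i=0}^m\tpi^{s_1+\cdots+s_i}\,H_r(s_1,\ldots,s_i;\bfz)\,\zeta_A(s_{i+1},\ldots,s_m),\label{eq.EH}\\
H_r(\fs;\bfz)&=\sum_{\substack{\bfa_1,\ldots,\bfa_m\in A^n\\ \bfa_1\succ\cdots\succ\bfa_m\succ0}}\ \prod_{i=1}^mG_{s_i}\bigl(1/C_{\bfa_i}(e(\bfz))\bigr).\label{eq.HG}
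\end{align}
\end{lem}

\begin{proof}
A chain $\bff_1\succ\cdots\succ\bff_m\succ0$ consists, for a unique $i$, of vectors $\bff_1,\ldots,\bff_i$ with $\ov{\bff}_1\succ\cdots\succ\ov{\bff}_i\succ0$, followed by vectors $(0,\ldots,0,b)$ with $b$ monic of strictly decreasing degrees. The two parts can be chosen independently, which gives \eqref{eq.EH}. In the definition of $H_r$, the last entry of each $\bff_i$ runs freely over $A$. Summing over these entries by \eqref{eq.Goss} and \eqref{eq.e} gives \eqref{eq.HG}.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm.main}}{Theorem 1.3}}\label{sec.proof}

We prove (b) in \S\ref{sec.rational} and (c) in \S\ref{sec.limit}, and deduce the theorem in \S\ref{sec.end}.

\subsection{Rationality of the relations among the series \texorpdfstring{$H_r$}{Hr}}\label{sec.rational}
We expand \eqref{eq.HG} by letting all the $e(z_i)$ tend to infinity at the same rate. To rule out cancellation in the denominators, we work on the set
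\[
U=\bigl\{\bfu\in\CC_\infty^n\ :\ |\ang{\bfe,\bfu}|=|\bfu|>q\ \text{ for all nonzero }\bfe\in\FF_q^n\bigr\}.
\]
This set is open, and it is stable under $\bfu\mapsto\bfu/t$ for $0<|t|\leq1$. It is nonempty, since it contains $\theta^2(\xi_1,\ldots,\xi_n)$ for any basis $\xi_1,\ldots,\xi_n$ of $\FF_{q^n}$ over $\FF_q$.

\begin{lem}\label{lem.U}
Let $\bfu\in U$.
\begin{enumerate}
\item For nonzero $\bfa\in A^n$, the polynomial $C_{\bfa}(\bfX)$ has degree $|\bfa|$, and its homogeneous part of that degree is $\ang{\bfe,\bfX}^{|\bfa|}$ for some nonzero $\bfe\in\FF_q^n$. Moreover, $|C_{\bfa}(\bfu)|=|\bfu|^{|\bfa|}$.
\item Every $\bfz=(z_1,\ldots,z_n,1)\in\CC_\infty^r$ with $e(\bfz)=\bfu$ lies in $\Omega^r$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $\bfa=\sum_{k=0}^d\theta^k\bfe_k$ with $\bfe_k\in\FF_q^n$ and $\bfe_d\neq0$. Then $|\bfa|=q^d$ and
\[
C_{\bfa}(\bfX)=\sum_{k=0}^dC_{\theta^k}\bigl(\ang{\bfe_k,\bfX}\bigr).
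\]
The first assertion follows because $C_{\theta^k}$ is monic of degree $q^k$. If $|x|>q$, then $|C_\theta(x)|=|x|^q$. Hence at $\bfX=\bfu$ the $k$-th term has absolute value $|\bfu|^{q^k}$ whenever $\bfe_k\neq0$, and the term $k=d$ strictly dominates the others.

(ii) Suppose that $\ang{\bfc,\bfz}=0$ for some nonzero $\bfc\in K_\infty^r$. Then $(c_1,\ldots,c_n)\neq0$. For $k\geq0$, choose $\bff_k\in A^r$ with $|\bff_k-\theta^k\bfc|<1$. We have $|\ang{\bff_k,\bfz}|\leq|\bfz|$ and $|\ov{\bff}_k|\to\infty$. An entire function is bounded on bounded sets, so $C_{\ov{\bff}_k}(\bfu)$ is bounded by \eqref{eq.e}. This contradicts (i).
\end{proof}

\begin{prop}\label{prop.rational}
If a finite sum $\sum_{\fs}b_{\fs}H_r(\fs;\bfz)$ with $b_{\fs}\in\CC_\infty$ vanishes on $\Omega^r$, then so does $\sum_{\fs}\lambda(b_{\fs})H_r(\fs;\bfz)$, for every $K$-linear map $\lambda\colon\CC_\infty\to K$.
\end{prop}

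\begin{proof}
Let $R\subseteq K(\bfX)$ be the ring obtained from $K[\bfX]$ by inverting the forms $\ang{\bfe,\bfX}$ with $0\neq\bfe\in\FF_q^n$. Its elements can be evaluated at every point of $U$. For nonzero $\bfa\in A^n$, Lemma~\ref{lem.U}(i) shows that $T^{|\bfa|}C_{\bfa}(\bfX/T)$ is a polynomial in $T$ over $R$ whose constant term is a unit. Thus
\[
Q_{\bfa}(\bfX,T):=1/C_{\bfa}(\bfX/T)\in T^{|\bfa|}R[\![T]\!].
\]
Since $G_k\in XK[X]$, we have a $T$-adically convergent sum
\begin{equation}\label{eq.formal}
\sum_{\bfa_1\succ\cdots\succ\bfa_m\succ0}\ \prod_{i=1}^mG_{s_i}\bigl(Q_{\bfa_i}(\bfX,T)\bigr)
=\sum_{N\geq0}h_{\fs,N}(\bfX)\,T^N,\qquad h_{\fs,N}\in R.
\end{equation}

Fix $\bfu\in U$. The rational function $Q_{\bfa}(\bfu,T)$ vanishes at $T=0$. For $0<|t|\leq1$, Lemma~\ref{lem.U}(i) applied to $\bfu/t$ gives $|Q_{\bfa}(\bfu,t)|\leq q^{-|\bfa|}$. So this function has no pole on the closed unit disc, and its Taylor series is an element of norm at most $q^{-|\bfa|}$ in the Tate algebra $\CC_\infty\langle T\rangle$. Consequently, at $\bfX=\bfu$ the left side of \eqref{eq.formal} converges in the Tate algebra and may be evaluated term by term. By \eqref{eq.HG},
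\begin{equation}\label{eq.expansion}
H_r(\fs;\bfz)=\sum_{N\geq0}h_{\fs,N}(\bfu)\,t^N
\qquad\text{whenever }\bfu\in U,\ 0<|t|\leq1,\ e(\bfz)=\bfu/t.
\end{equation}
For each such pair $(\bfu,t)$, a point $\bfz$ with $e(\bfz)=\bfu/t$ exists because $e$ is surjective, and it lies in $\Omega^r$ by Lemma~\ref{lem.U}(ii).

We claim that $F=\sum_{\fs}b_{\fs}H_r(\fs;\bfz)$ vanishes on $\Omega^r$ if and only if
\begin{equation}\label{eq.system}
\sum_{\fs}b_{\fs}\,h_{\fs,N}(\bfX)=0\quad\text{in }\CC_\infty(\bfX)\quad\text{for all }N\geq0.
\end{equation}
If $F=0$, then varying $t$ in \eqref{eq.expansion} shows that each rational function in \eqref{eq.system} vanishes on the nonempty open set $U$, and so is zero. Conversely, \eqref{eq.system} and \eqref{eq.expansion} with $t=1$ show that $F$ vanishes on the nonempty open subset $\{\bfz:e(\bfz)\in U\}$ of $\Omega^r$. Then $F=0$ by the identity theorem.

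Clearing denominators and comparing coefficients of monomials turns \eqref{eq.system} into a system of homogeneous linear equations in the $b_{\fs}$ with coefficients in $K$. Applying $\lambda$ to a solution of such a system gives another solution.
\end{proof}

\subsection{Multiple Eisenstein series as limits}\label{sec.limit}
We now change the basis of the lattice so that its last vector tends to infinity. The terms omitted from $H_r$ then become negligible.

\begin{prop}\label{prop.limit}
Let $\bfz\in\Omega^r$. For $N\geq1$, put
\[
j_N=z_{r-1}-\theta^N,\qquad
\bfz_N=j_N^{-1}\,(z_1,\ldots,z_{r-2},1,j_N).
\]
Then $\bfz_N\in\Omega^r$, $|j_N|\to\infty$, and for every index $\fs$,
\[
\lim_{N\to\infty}(\tpi/j_N)^{\wt(\fs)}H_r(\fs;\bfz_N)=E_r(\fs;\bfz).
\]
\end{prop}

\begin{proof}
The numbers $z_1,\ldots,z_{r-2},1,j_N$ span the same $K_\infty$-vector space as the entries of $\bfz$. Hence $j_N\neq0$ and $\bfz_N\in\Omega^r$. Also $|j_N|=q^N$ for large $N$. For the limit we may take $\fs$ nonempty. Define
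\[
\rho_N\colon A^r\to A^{r-1},\qquad
\rho_N(\bff)=(f_1,\ldots,f_{r-2},\theta^Nf_{r-1}+f_r).
\]
The map $\bff\mapsto(\rho_N(\bff),f_{r-1})$ is a bijection of $A^r$, and $\ang{(\rho_N(\bff),f_{r-1}),\bfz_N}=j_N^{-1}\ang{\bff,\bfz}$. Therefore
\begin{equation}\label{eq.shift}
(\tpi/j_N)^{\wt(\fs)}H_r(\fs;\bfz_N)
=\sum_{\rho_N(\bff_1)\succ\cdots\succ\rho_N(\bff_m)\succ0}\ \prod_{i=1}^m\ang{\bff_i,\bfz}^{-s_i}.
\end{equation}

Suppose that $0<|\bff|<q^N$ and $\lev(\bff)=(-\ell,d)$, so that $0\leq d<N$. The first nonzero entries of $\bff$ and of $\rho_N(\bff)$ have the same leading coefficient, and
\[
\lev\bigl(\rho_N(\bff)\bigr)=
\begin{cases}
(-\ell,\ d)&\text{if }\ell\leq r-2,\\
(1-r,\ d+N)&\text{if }\ell=r-1,\\
(1-r,\ d)&\text{if }\ell=r.
\end{cases}
\]
In the range $0\leq d<N$, this is a strictly increasing function of $(-\ell,d)$. Thus a tuple with all $|\bff_i|<q^N$ occurs in \eqref{eq.shift} if and only if it occurs in $E_r(\fs;\bfz)$. By \eqref{eq.bound} at the point $\bfz$, the two sums differ by at most $\kappa^{-\wt(\fs)}q^{-N}$ in absolute value.
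\end{proof}

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm.main}}{Theorem 1.3} (i) and (ii)}\label{sec.end}
The case $r=1$ is Theorem~\ref{thm.Chang}. Let $r\geq2$, and consider a relation
\begin{equation}\label{eq.relation}
\sum_{\wt(\fs)\leq w}c_{\fs}E_r(\fs;\bfz)=0,\qquad c_{\fs}\in L.
\end{equation}
Substituting \eqref{eq.EH} and dividing by $\tpi^w$, we obtain $\sum_{\wt(\fs)\leq w}b_{\fs}H_r(\fs;\bfz)=0$, where $b_{\fs}\in\CC_\infty$ and $b_{\fs}=c_{\fs}$ whenever $\wt(\fs)=w$.

Let $\lambda\colon\CC_\infty\to K$ be $K$-linear, and fix $\bfz\in\Omega^r$. We apply Proposition~\ref{prop.rational}, evaluate at $\bfz_N$, and multiply by $(\tpi/j_N)^w$:
\[
\sum_{\wt(\fs)\leq w}\lambda(b_{\fs})\,(\tpi/j_N)^{w-\wt(\fs)}\cdot(\tpi/j_N)^{\wt(\fs)}H_r(\fs;\bfz_N)=0.
\]
Let $N\to\infty$. By Proposition~\ref{prop.limit}, the terms of weight less than $w$ tend to zero, and we are left with
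\begin{equation}\label{eq.top}
\sum_{\wt(\fs)=w}\lambda(c_{\fs})E_r(\fs;\bfz)=0.
\end{equation}

Choose a basis $\beta_1,\ldots,\beta_k\in L$ of the $K$-span of the $c_{\fs}$, and extend the dual basis to $K$-linear maps $\lambda_1,\ldots,\lambda_k\colon\CC_\infty\to K$. Then $c_{\fs}=\sum_\nu\beta_\nu\lambda_\nu(c_{\fs})$, so \eqref{eq.top} shows that the weight $w$ part of \eqref{eq.relation} vanishes. Removing this part and repeating, we find that each homogeneous part of \eqref{eq.relation} vanishes, and that \eqref{eq.top} holds in each weight. This proves (i).

The map in (ii) is a surjective homomorphism of $L$-algebras. An element of its kernel can be written as $\sum_{\fs}E_r(\fs;\bfz)\otimes c_{\fs}$, where the $c_{\fs}$ satisfy \eqref{eq.relation} for some $w$. Using \eqref{eq.top} in each weight, we get
\[
\sum_{\fs}E_r(\fs;\bfz)\otimes c_{\fs}
=\sum_{\nu=1}^k\Bigl(\sum_{\fs}\lambda_\nu(c_{\fs})E_r(\fs;\bfz)\Bigr)\otimes\beta_\nu=0.
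\]
This proves (ii).\qed

\appendix
\section{Products of multiple Eisenstein series}\label{appendix}

We verify the known inclusion \eqref{eq.product}, which justifies the word ``algebra'' in Theorem~\ref{thm.main}. The argument is the usual one for Thakur's multiple zeta values \cite{Tha10,Che15}, with levels in place of degrees (compare \cite{CCHT25}).

Fix $r\geq1$. For a level $v$, let $D_v$ be the set of $\bff\succ0$ of level $v$, and put $S_v(k)=\sum_{\bff\in D_v}\ang{\bff,\bfz}^{-k}$. The set $D_v$ is a coset of the $\FF_q$-vector space $V_v$ consisting of $0$ and all vectors of level less than $v$. Let $E_{<v}(\fs)$ be the part of $E_r(\fs;\bfz)$ in which all the vectors lie in $V_v$. We also allow $v=\infty$ here, with $E_{<\infty}(\fs)=E_r(\fs;\bfz)$. Then
\begin{equation}\label{eq.recursion}
E_{<v}(k,\fs)=\sum_{v'<v}S_{v'}(k)E_{<v'}(\fs).
\end{equation}

Let $a,b\geq1$. Repeated use of $\frac1{xy}=\frac1{x-y}\bigl(\frac1y-\frac1x\bigr)$ gives integers $\alpha_i,\alpha_i'$ such that
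\[
\frac1{x^ay^b}=\sum_{\substack{i+j=a+b\\ i,j\geq1}}\Bigl(\frac{\alpha_i}{x^i}+\frac{\alpha'_i}{y^i}\Bigr)\frac1{(x-y)^j}.
\]
Put $x=\ang{\bff,\bfz}$ and $y=\ang{\bfg,\bfz}$, and sum over distinct $\bff,\bfg\in D_v$. Each of the pairs $(\bff,\bff-\bfg)$ and $(\bfg,\bff-\bfg)$ runs once through $D_v\times(V_v\setminus\{0\})$. Moreover, $\sum_{0\neq\bfh\in V_v}\ang{\bfh,\bfz}^{-j}$ is $E_{<v}(j)$ multiplied by $\sum_{\epsilon\in\FF_q^\times}\epsilon^{-j}\in\{0,-1\}$. Adding the terms with $\bff=\bfg$, we find
\begin{equation}\label{eq.SS}
S_v(a)S_v(b)=S_v(a+b)+\sum_{\substack{i+j=a+b\\ i,j\geq1}}\gamma_i\,S_v(i)E_{<v}(j),
\end{equation}
where the $\gamma_i\in\FF_p$ do not depend on $v$ or $\bfz$.

We show by induction on $w$ that a product of series $E_{<v}$ of total weight $w$ is an $\FF_p$-linear combination of series $E_{<v}$ of weight $w$, with coefficients independent of $v$ and $\bfz$. It suffices to treat two factors with nonempty indices $(a,\fs)$ and $(b,\ft)$. By \eqref{eq.recursion},
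\begin{align*}
E_{<v}(a,\fs)E_{<v}(b,\ft)=\sum_{v'<v}\Bigl(&S_{v'}(a)E_{<v'}(\fs)E_{<v'}(b,\ft)+S_{v'}(b)E_{<v'}(a,\fs)E_{<v'}(\ft)\\
&+S_{v'}(a)S_{v'}(b)E_{<v'}(\fs)E_{<v'}(\ft)\Bigr).
\end{align*}
After inserting \eqref{eq.SS}, each term is a multiple of some $S_{v'}(i)$, with $i\geq1$, times a product of series $E_{<v'}$ of total weight $w-i$. We expand that product by the induction hypothesis and sum over $v'$ by \eqref{eq.recursion}. This completes the induction, and the case $v=\infty$ gives \eqref{eq.product}.

\end{document}
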